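# Search Hardness versus Impossibility in Peer Elections

Claude

*Autonomous unpublished manuscript*

**Abstract**

The study of the complexity of manipulation began with the hope that, where an impossibility theorem makes manipulation unavoidable, hardness could keep the manipulations from ever being found. We realize that hope for a known impossibility theorem. Alon, Fischer, Procaccia, and Tennenholtz proved that when $n$ agents use approval ballots to elect exactly $k$ of their own number, no deterministic strategyproof rule guarantees any positive fraction of the optimal approval score. Our main result is that, if PPAD is hard on average, there are public, deterministic, polynomial-time rules that attain a constant fraction of the optimum on every profile, and for which no efficient adversary can exhibit a manipulable profile, except with negligible probability. This holds for every $k$ from an absolute constant up to $n-1$, and the fraction is $1-\epsilon$ when $\epsilon n\le k\le(1-\epsilon)n$. The hardness assumption is also necessary.

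## 1 Introduction

Bartholdi, Tovey, and Trick [BTT89] proposed computational hardness as an answer to the impossibility theorems of social choice: a manipulation that nobody can find does no harm. Most later work proves NP-hardness of deciding whether a given election can be manipulated. Hemaspaandra, Hemaspaandra, and Menton [HHM12] argued that the search problem is the one that matters. They showed that if $\mathrm{P}\ne\mathrm{NP}\cap\mathrm{coNP}$, then for some election systems manipulability is easy to recognize while manipulations are hard to produce.

Results of both kinds say that *some* manipulations are hard to find. For hardness to take the place of strategyproofness, *all* of them must be hard to find, even for an attacker who chooses everybody's preferences. The rule should also achieve something that no strategyproof rule can. For ranked ballots, the quantitative Gibbard–Satterthwaite theorems [FKN08, IKM12, MR15] close off this possibility, because they find manipulations by random trial. This paper asks whether hardness can get around any natural impossibility theorem.

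Our running example is a society that elects a committee of exactly $k$ of its $n$ members. Each member approves any set of other members, and cares only about being elected. The society wants a committee whose members receive many approvals. Alon et al. [AFPT11] proved that for $1\le k\le n-1$, every deterministic strategyproof rule fails completely on some profile: somebody is approved, yet nobody on the committee is. So for any rule with a positive guarantee, the question "does a manipulation exist?" has the answer "Yes." We determine how hard it is to find one. Our contributions are:

- We construct deterministic polynomial-time rules that always elect exactly $k$ agents and always attain a fraction $\alpha$ of the optimal score, and for which exhibiting a manipulable profile is PPAD-hard. Here $\alpha$ is an absolute constant for all $k_0\le k\le n-1$, and $\alpha=1-\epsilon$ for $\epsilon n\le k\le(1-\epsilon)n$.

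- We show that finding the violation promised by the theorem of Alon et al. is PPAD-complete.

- We deduce that such rules can be generated so that manipulable profiles are infeasible to find *if and only if* PPAD is hard on average. That condition follows from standard cryptographic assumptions. Under it, profiles from any efficient source, even a source that has read the rule, are manipulable with only negligible probability. This remains true when the manipulator herself has unlimited computing power.

We know of no earlier impossibility theorem for strategyproofness that has been circumvented in this sense. Our rules are engineered and their constants are very large, so they show what is possible and are not proposals for use.

## 2 Preliminaries

### Peer Elections

The agents are $[n]=\{1,\dots,n\}$. A *profile* $G=(A_1,\dots,A_n)$ gives each agent $i$ a ballot $A_i\subseteq[n]-\{i\}$. An *approval* is a pair $(i,j)$ with $j\in A_i$. We write $|G|$ for the number of approvals and $d_j$ for the number that $j$ receives. The profile $G_{-X}$ is $G$ with the ballots of the agents in $X$ made empty, and $G_{-i}$ means $G_{-\{i\}}$.

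The *score* of a set $S$ is $\mathrm{sc}(S)=\sum_{j\in S}d_j$, and $\mathrm{opt}$ is the largest score of a $k$-element set. Clearly
$$\mathrm{opt}\ge\min(|G|,k)\qquad\text{and}\qquad (k/n)|G|\le\mathrm{opt}\le|G|.$$

A *$k$-rule* is a function $f$ from profiles to $k$-element sets of agents. It is *$\alpha$-optimal* if $\mathrm{sc}(f(G))\ge\alpha\cdot\mathrm{opt}$ on every profile $G$.

A *manipulation* is a pair of profiles $G,G'$ that differ only in the ballot of one agent $i$, with $i\notin f(G)$ and $i\in f(G')$. We then call $G$ *manipulable*. A function from profiles to sets of any size is *strategyproof* if it has no manipulation. Equivalently, whether $i$ is elected depends only on $G_{-i}$. Ties in our constructions are always broken by a fixed order.

**Theorem 2.1 ([AFPT11])** *If $1\le k\le n-1$ and $\alpha>0$, then no $\alpha$-optimal $k$-rule is strategyproof.*

### Search Problems

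For fixed rational $\alpha>0$, Theorem 2.1 says that the following problem always has a solution.

**Name:** $\alpha$-violation search.

**Given:** Integers $1\le k<n$ and a circuit $f$ mapping profiles to sets of agents.

**Find:** A profile with $|f(G)|\ne k$, a profile with $\mathrm{sc}(f(G))<\alpha\cdot\mathrm{opt}$, or a manipulation.

PPAD [Pap94] is the class of total NP search problems that reduce in polynomial time to the next problem.

**Name:** End-of-Line.

**Given:** Circuits $\sigma,\pi:\{0,1\}^\ell\to\{0,1\}^\ell$. They define a digraph with an arc $u\to v$ whenever $u\ne v$, $\sigma(u)=v$, and $\pi(v)=u$. The vertex $0^\ell$ has an outgoing arc and no incoming arc.

**Find:** Another vertex incident to exactly one arc.

We call $\ell$ the *width* of the instance. A function of $n$ is *negligible* if it is $n^{-\omega(1)}$. We say that *PPAD is hard on average* if some probabilistic polynomial-time algorithm, given $1^\lambda$, generates End-of-Line instances that every polynomial-size circuit family solves with only negligible probability. This follows from the subexponential hardness of learning with errors [JKKZ21]. It also follows from the polynomial hardness of learning with errors together with that of iterated squaring [BCH⁺22].

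## 3 Results

Table 1 compares what strategyproofness allows with what hardness of search allows. Section 3.1 states the main theorem, proves its simplest case, and outlines the others. Section 3.2 gives the converse. The remaining proofs are in Section 4.

| Committee size | Strategyproof | Manipulations PPAD-hard to find |
| --- | --- | --- |
| $k_0\le k\le n-1$ | $0$ | $\alpha_0>0$ |
| $\epsilon n\le k\le(1-\epsilon)n$ | $0$ | $1-\epsilon$ |
| $n-\sqrt n\le k\le n-1$ | $0$ | $1/2$ |

Table 1: **Fraction of the optimum guaranteed by deterministic rules, for large $n$.** The middle column is Theorem 2.1. The last column is achieved in this paper.

### 3.1 Rules Whose Manipulations Are All Hard to Find

**Theorem 3.1** *There are absolute constants $\alpha_0>0$ and $k_0$ such that the following holds for each fixed $0<\epsilon<1/2$ and all sufficiently large $n$. Suppose that either*

*(a) $\epsilon n\le k\le(1-\epsilon)n$ and $\alpha=1-\epsilon$, or*

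*(b) $k_0\le k\le n-1$ and $\alpha=\alpha_0$.*

*Then for every End-of-Line instance $I$ of width at most $n^{1/3}$ there is a $k$-rule $f_I$ on $n$ agents such that*

1. *$f_I$ is $\alpha$-optimal,*
2. *$f_I(G)$ is computable in polynomial time from $I$, $k$, and $G$, and*
3. *a solution of $I$ is computable in polynomial time from $I$, $k$, and any manipulable profile.*

Part 3 does not need to be told who can manipulate or how.

Some lower bound on $k$ is necessary, by an example from [AFPT11]. Let $k=1$, and suppose that the only approvals are those of two agents for each other. Under any rule with a positive guarantee, one of the two loses and can win by withdrawing her approval.

Hardness enters the proof through one lemma. Write $x^{(j)}$ for the string $x$ with bit $j$ flipped.

**Lemma 3.2** *Let $I$ have width $\ell$, and let $N=2\ell+3$. There is a function $\mu:\{0,1\}^N\to[N]\cup\{\bot\}$, computable in polynomial time given $I$, such that*

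1. *$\mu(x)=j$ if and only if $\mu(x^{(j)})=j$,*
2. *$\mu(0^N)=\bot$, and*
3. *from any $x\ne0^N$ with $\mu(x)=\bot$, a solution of $I$ is computable in polynomial time.*

We call a string as in part 3 a *hole*. Think of $N$ parties, each holding one bit. Except at a hole, $\mu$ picks one party if some bit is 1 and picks none otherwise. Moreover, no party can affect whether it is picked. By parity a hole must exist, but it is hard to find.

Each of our rules will agree with a strategyproof function except at holes.

**Observation 3.3** *Let $x^1(G),\dots,x^r(G)\in\{0,1\}^N$ be polynomial-time computable strings, each changing in at most one bit when one ballot changes. Let $g$ be strategyproof, and suppose that $f(G)=g(G)$ whenever no $x^a(G)$ is a hole. Then a hole is computable in polynomial time from any profile that is manipulable under $f$.*

Indeed, if $G,G'$ is a manipulation of $f$, then $f$ and $g$ differ on $G$ or on $G'$. So it suffices to test the strings $x^a(G)$ and their neighbors.

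We can now prove the simplest case. It includes $k=n-1$, the case that Alon et al. single out as especially surprising.

**Proof of Theorem 3.1 for $n-\sqrt n\le k\le n-1$, with $\alpha=1/2$.** For each $a\in[n-k]$, set aside an agent $u_a$ and $N$ pairs of agents $U_{a,1},\dots,U_{a,N}$. All these agents are distinct, which is possible for large $n$. Let bit $j$ of $x^a(G)$ say whether some member of $U_{a,j}$ approves $u_a$. Put $z_a=N$ if some agent outside $U_{a,1}\cup\dots\cup U_{a,N}$ approves $u_a$. Otherwise put $z_a=\mu(x^a(G))$.

To obtain $g(G)$, start with all agents and do the following for each $a$.

- If nobody approves $u_a$, remove $u_a$.
- If $z_a\ne\bot$, remove the member of $U_{a,z_a}$ with fewer approvals from outside that pair.

By Lemma 3.2(1), the members of $U_{a,j}$ cannot affect whether $z_a=j$. So $g$ is strategyproof.

If nobody approves $u_a$, then $z_a=\bot$. Hence exactly one agent is removed for each $a$, unless $u_a$ is approved and $z_a=\bot$. In that event $x^a(G)$ is a hole. Let $f_I$ act like $g$, except that in that event it uses $z_a=N$. Then $f_I$ is a polynomial-time $k$-rule, and Observation 3.3 applies.

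A removed $u_a$ has no approvals. A removed member of $U_{a,j}$ has at most one more approval than her partner. In that case her partner and $u_a$ are both elected, and $u_a$ has an approval. So the removed agents together have no more approvals than the elected ones, and $f_I$ is $1/2$-optimal. ❑

When more agents must be left out, we cannot give each her own copy of $\mu$. Instead we first build a strategyproof rule, called a *host*, that performs well on all profiles with more than some constant number of approvals. On the remaining profiles we add every approved agent to the committee. This overfills the committee, and a constant number of copies of $\mu$ take back exactly the right number of seats.

### 3.2 PPAD-Hardness Is Exactly What Is Needed

**Theorem 3.4** *For each rational $0<\alpha<1$, $\alpha$-violation search is PPAD-complete. It remains PPAD-hard on circuits that compute $\alpha$-optimal $\lfloor n/2\rfloor$-rules, where the only solutions are manipulations.*

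**Theorem 3.5** *Let $k(n)$ be polynomial-time computable, and let $k(n)$ and a constant $\alpha$ satisfy (a) or (b) of Theorem 3.1 for all large $n$. The following are equivalent.*

- *PPAD is hard on average.*
- *There is a probabilistic polynomial-time algorithm that, given $1^n$ for large $n$, always outputs a circuit for an $\alpha$-optimal $k(n)$-rule, such that every polynomial-size circuit family, given that circuit, outputs a manipulable profile with only negligible probability.*

Randomness is used only to write down the rule. The rule is then published before anyone votes, and its guarantees on size and score hold on every profile.

## 4 Proofs

### 4.1 Lemma 3.2

We route the arcs of $I$ along the edges of a hypercube, and then turn the routes into a matching.

**Proof of Lemma 3.2.** For $u,v\in\{0,1\}^\ell$, let $[u,v]$ be the sequence of strings that leads from $u$ to $v$ by correcting the differing bits from left to right. Write $\mathbf 0$ for $0^\ell$. Replace each arc $u\to v$ of $I$ by the path in $\{0,1\}^{2\ell+2}$ that visits, in order,

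- $(u,w,00)$ for $w$ in $[\mathbf 0,v]$,
- $(w,v,01)$ for $w$ in $[u,v]$,
- $(v,w,11)$ for $w$ in $[v,\mathbf 0]$, and
- $(v,\mathbf 0,10)$ and $(v,\mathbf 0,00)$.

Consecutive points differ in one bit. Each internal point displays the tail or the head of its arc, and its last two bits say which. No internal point has the form $(u,\mathbf 0,00)$. So the paths are internally disjoint. They form a digraph with indegrees and outdegrees at most one, in which neighbors are polynomial-time computable. The points incident to exactly one arc are the $(u,\mathbf 0,00)$ for which $u$ is $\mathbf 0$ or a solution of $I$.

Appending a bit to a point $y$ gives a string $y^{\rm even}$ of even weight or a string $y^{\rm odd}$ of odd weight. For each arc $y\to y'$, match $y^{\rm odd}$ with $(y')^{\rm even}$. These two strings have the same last bit, so they differ in exactly one position. For each isolated point $y$, match $y^{\rm odd}$ with $y^{\rm even}$. This defines a matching of the $N$-cube.

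Let $\mu(x)$ be the position in which $x$ differs from its mate, or $\bot$ if $x$ has no mate. Part 1 is immediate. The unmatched strings are $y^{\rm even}$ for $y$ with only an outgoing arc, and $y^{\rm odd}$ for $y$ with only an incoming arc. This gives parts 2 and 3. ❑

### 4.2 From Hosts to Rules

A host fills $k-r$ seats by itself, and can be told to place further seats in designated groups of agents.

**Definition 4.1** *Let $s\ge1$ be an integer and let $r=5s+1$. An $(\alpha,s)$-host consists of disjoint sets of agents $U_{a,j}$ for $(a,j)\in[r]\times[N]$, called ports, and a set of agents $H(G,Z)$ for each profile $G$ and each $Z\subseteq[r]\times[N]$, such that:*

- *(H1) $|H(G,Z)|=k-r+|Z|$.*
- *(H2) Whether $i\in H(G,Z)$ depends only on $G_{-i}$ and, if $i$ lies in a port $U_{a,j}$, on whether $(a,j)\in Z$.*
- *(H3) If $|G|>s$, then $\mathrm{sc}(H(G,Z))\ge\alpha\cdot\mathrm{opt}$.*

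**Lemma 4.2** *Fix $s$ and $\alpha\le1$. A polynomial-time computable $(\alpha,s)$-host yields a $k$-rule $f_I$ with properties 1–3 of Theorem 3.1.*

The number of seats to take back depends on where the copies of $\mu$ put their seats, and the reverse is also true. We break this circle by induction on the number of nonempty ballots.

**Proof.** Let
$$P(G)=\{i: d_i\ge1\text{ and }|G_{-i}|\le s\}.$$
The function $P$ is strategyproof. If $P(G)\neq\emptyset$, then at most $s+1$ ballots are nonempty. Also $|P(G)|\le2s$, because two distinct members $i,i'$ force $|G|\le|G_{-i}|+|G_{-i'}|\le2s$.

Call $R_a=\bigcup_jU_{a,j}$ *bank $a$*. Let bit $j$ of $x^a(G)$ say whether some member of $U_{a,j}$ has a nonempty ballot. A bank is *silent* if $x^a(G)=0^N$, and *free* if it is silent and disjoint from $P(G)$. If $P(G)\ne\emptyset$, then the number of free banks is at least $r-(s+1)-2s=2s\ge|P(G)|$.

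We will define a set $Q(G)$ of free banks, and put
$$z_a(G)=\begin{cases}\mu(x^a(G))&\text{if }a\in Q(G_{-R_a}),\\ N&\text{otherwise.}\end{cases}$$
Suppose that $Q$ is defined on all profiles with fewer nonempty ballots than $G$. Then $z_a(G)$ is already defined for each nonsilent bank $a$. Let
$$Z^0(G)=\{(a,z_a(G)):a\text{ nonsilent},\ z_a(G)\ne\bot\}\cup\{(a,N):a\text{ silent}\},$$
and let $Q(G)$ consist of the first $|P(G)-H(G,Z^0(G))|$ free banks. This completes the induction. Finally, put
$$Z(G)=\{(a,z_a(G)):z_a(G)\ne\bot\},\qquad g(G)=H(G,Z(G))\cup P(G).$$

*Strategyproofness.* A member of $U_{a,j}$ cannot affect $G_{-R_a}$, and can affect only bit $j$ of $x^a(G)$. By Lemma 3.2(1), she cannot affect whether $z_a(G)=j$. So $g$ is strategyproof by (H2).

*Score.* If $|G|\le s$, then $P(G)$ contains every approved agent. If $|G|>s$, then (H3) applies. In both cases $\mathrm{sc}(g(G))\ge\alpha\cdot\mathrm{opt}$.

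*Size.* For a silent bank we have $G_{-R_a}=G$. So $z_a(G)=\bot$ if $a\in Q(G)$, and $z_a(G)=N$ otherwise. Hence
$$Z(G)=Z^0(G)-\{(a,N):a\in Q(G)\}.$$
The banks in $Q(G)$ contain no member of $P(G)$. By (H2), the set $P(G)-H(G,Z(G))$ therefore equals $P(G)-H(G,Z^0(G))$, which has $|Q(G)|$ elements. By (H1),
$$|g(G)|=\bigl(k-r+|Z^0(G)|-|Q(G)|\bigr)+|Q(G)|=k-\bigl(r-|Z^0(G)|\bigr).$$
Here $r-|Z^0(G)|$ counts the nonsilent banks with $z_a(G)=\bot$. Thus $|g(G)|\le k$, with equality unless some $x^a(G)$ is a hole.

Let $f_I(G)$ be $g(G)$ padded to size $k$ with the first unelected agents. Property 1 holds, and Observation 3.3 gives property 3.

For property 2, note that $Q(G)=\emptyset$ when $P(G)=\emptyset$. So the computation of $Q$ recurses only from profiles with at most $s+1$ nonempty ballots. Its depth and branching are bounded in terms of the constant $s$. ❑

### 4.3 Two Guessing Games

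Our hosts divide the agents into small groups, and must deal with approvals cast inside a group without letting anyone influence her own fate. For this we use hat-guessing strategies, in the manner of [AFG⁺05, BNW15].

**Lemma 4.3** *Players stand in a row. Some are live, and each live player has a color in $\mathbb Z_p$. Every player can compute a guess, using only the liveness and colors of the other players, so that among any $p$ consecutive live players exactly one guesses her own color.*

**Proof.** A player preceded by $\rho$ live players guesses $\rho$ minus the sum of the colors of the other live players. A live player is right exactly when $\rho$ is congruent modulo $p$ to the sum of all the colors. ❑

**Lemma 4.4** *Let $\Gamma$ and $\Omega$ be nonempty finite sets, let $\Lambda:\Gamma\times\Omega\to[0,K]$, and let $\delta>0$. There are an integer $B\geq 1$ and functions $\varphi_1,\dots,\varphi_B:\Gamma^{B-1}\to\Omega$ such that for every $\gamma\in\Gamma^B$,*
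$$\sum_{j}\Lambda(\gamma_j,\varphi_j(\gamma_{-j}))\le\sum_j\mathbb E_{\omega}\,\Lambda(\gamma_j,\omega)+\delta B.$$
*Here $\omega$ is uniform on $\Omega$, and $\gamma_{-j}$ is $\gamma$ with entry $j$ deleted.*

**Proof.** Choose all values of all the $\varphi_j$ independently and uniformly. By Hoeffding's inequality, the bound fails for a given $\gamma$ with probability at most $\exp(-2\delta^2B/K^2)$. This event shares random values only with the events for tuples that differ from $\gamma$ in one entry, and there are at most $B|\Gamma|$ of those. For large $B$ we have $e(B|\Gamma|+1)\exp(-2\delta^2B/K^2)\le1$. The Lovász Local Lemma then gives a choice for which no failure occurs. ❑

### 4.4 Theorem 3.1, Case (a)

Cells of constant size compete for seats in many small contests. A contest ignores the ballots of its own participants. We choose the contests with an expander, so that the best agents are spread evenly over most of them. Lemma 4.4 forms the cells so that few approvals fall inside a cell.

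We use the following fact ([GG81]; see [HLW06, Section 8]). There is a constant $\lambda<1$ such that for every perfect square $m$ there are eight explicit permutations of $[m]$ whose averaged permutation matrix $M_0$ satisfies $\|M_0z\|\le\lambda\|z\|$ for all vectors $z$ with entry sum zero.

**Proof of Theorem 3.1, case (a).** By Lemma 4.2, it suffices to build a $(1-\epsilon,s)$-host with $s$ depending only on $\epsilon$.

*Constants.* Choose $\delta\le\epsilon^2/20$ with $1/\delta$ a positive integer. Put $u=2/\delta$ and $w=\lceil1/(\delta^2\epsilon)\rceil$. Taking all products of a fixed length of the eight permutations gives permutations $\pi_1,\dots,\pi_D$ of $[m]$, with $D$ independent of $m$, such that the operator $(Mz)(y)=\frac1D\sum_{i}z(\pi_i(y))$ satisfies
$$\|Mz\|^2\le\|z\|^2/w\quad\text{whenever }\textstyle\sum_y z(y)=0.\tag{1}$$
Put $T=D^w$, $b=\lceil4T/(\delta\epsilon)\rceil$, and $h=\lfloor(b-1)/T\rfloor$. Then $b-T\le Th\le b-1$.

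Let $m=q^2$, where $q$ is the largest multiple of $u$ with $wq^2b\le n$. For large $n$,
$$wmb\le n\le wm(b+1).$$
Divide the agents in a fixed way into $w$ *teams*, each consisting of $m/u$ *wards*. Each ward has between $ub$ and $u(b+1)$ agents.

*Forming the cells.* Let $\Omega$ be the set of orderings of $[u(b+1)]$. Number the members of each ward from 1. An ordering $\omega\in\Omega$ splits a ward into $u$ *cells*: list the members in the order $\omega$ and deal them out cyclically. Every cell has $b$ or $b+1$ members. Each team has $m$ cells, which we number by $[m]$, giving each ward a fixed block of $u$ numbers.

The *color* of a ward is its size together with the set of approvals among its members. The ward is *live* if that set is nonempty. Let $\Lambda(\gamma,\omega)$ count the approvals of a ward of color $\gamma$ that $\omega$ places inside a cell. It is at most $K=u^2(b+1)^2$. Take $B$ and $\varphi_1,\dots,\varphi_B$ from Lemma 4.4. These are tables of constant size.

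A ward $W$, live or not, is split as follows. List $W$ and the other live wards of its team in their fixed order, and cut the list into consecutive batches of $B$. If $W$ is the $j$th ward of a full batch, apply $\varphi_j$ to the colors of the other wards of that batch and use the resulting ordering. Otherwise use a fixed ordering. The cells of $W$ thus depend only on the ballots of the *other* wards of its team.

A uniform $\omega$ puts two given members in one cell with probability at most $b/(ub-1)\le\delta$. All live wards of a team use the same list, and each has at least one internal approval. By Lemma 4.4, at most a $2\delta$ fraction of the internal approvals of a full batch of live wards fall inside cells. Each team has fewer than $B$ live wards outside full batches. So, with $C=wBK$,
$$\text{at most }2\delta|G|+C\text{ approvals fall inside cells.}\tag{2}$$

Put $s=\lceil2C/\epsilon^2\rceil$ and $r=5s+1$. Take the first $rN$ wards as the ports. For large $n$ there are enough wards, and also $m\ge r$ and $m,k\ge1/\delta$.

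*The contests.* Call each of the $T$ tuples $t\in[D]^w$ a *round*. For $y\in[m]$, *contest* $(t,y)$ consists of cell $\pi_{t_j}(y)$ of team $j$, for $j=1,\dots,w$. In each round the contests partition the cells.

Give the $Tm$ contests fixed integer quotas that sum to $k-r$ and differ by at most one. Since $\epsilon b\ge2T+1$, each quota is at most
$$\frac{(1-\epsilon)w(b+1)}T+1\le\frac{w(b-T)}T\le wh.$$

Let $d_i^t$ count the approvals of $i$ from outside her contest in round $t$. For a cell $c$, let $v_c^t(p)$ be the sum of the $p$ largest values $d^t_i$ with $i\in c$. Each contest divides its quota among its cells as integers $0\le p_{c,t}\le h$, so as to maximize $\sum_c v_c^t(Tp_{c,t})$. This is an optimization of constant size.

Cell $c$ receives $p_c=\sum_tp_{c,t}\le b-1$ seats. It receives one more if it is the first cell of a port in $Z$. It fills its seats with those of its members who have the most approvals from outside the cell. This defines $H(G,Z)$ in polynomial time, and (H1) holds.

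*Proof of (H2).* Agent $i$ cannot affect the cells of her own ward or the cells of any other team. So she cannot affect who takes part in any of her contests. Given their participants, those contests do not read her ballot. Neither does the final choice within her cell.

*Proof of (H3).* Below, $t$ is a uniformly random round. Let $S$ consist of the $\lfloor(1-2\delta)k\rfloor$ agents with the largest $d_i$, so that $\mathrm{sc}(S)\ge(1-3\delta)\mathrm{opt}$. Let $L=\lceil(1-\delta)k/m\rceil$. Form $S^t$ by keeping, in each contest of round $t$, the $L$ members of $S$ with the largest $d_i$, or all of them if there are fewer.

**Step 1:** $\mathbb E_t\,\mathrm{sc}(S^t)\ge(1-\delta)\mathrm{sc}(S)$.

Fix an integer $\theta\ge1$ and let $X=\{i\in S:d_i\ge\theta\}$. Let $n_{t,y}$ be the number of members of $X$ in contest $(t,y)$. Then $|X-S^t|=\sum_y\max(n_{t,y}-L,0)$.

Let $x_j(y)$ be the number of members of $X$ in cell $y$ of team $j$, and let $z_j$ be $x_j$ with its mean subtracted from every entry. Then $n_{t,y}-|X|/m=\sum_jz_j(\pi_{t_j}(y))$. The $t_j$ are independent, so (1) and the Cauchy–Schwarz inequality give
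$$\mathbb E_t\sum_y\Bigl(n_{t,y}-\frac{|X|}m\Bigr)^2=\sum_j\|z_j\|^2+\sum_{j\ne j'}\langle Mz_j,Mz_{j'}\rangle\le2\sum_j\|z_j\|^2\le2(b+1)|X|.$$
The last step uses $\|z_j\|\le\|x_j\|$ and $x_j(y)\le b+1$.

Put $\tau=\delta k/m$. We have $L-|X|/m\ge\tau$, and $\max(\xi-\tau,0)\le\xi^2/(4\tau)$ for every real $\xi$. Also $(b+1)m\le2n/w\le2k/(\epsilon w)$. Therefore
$$\mathbb E_t|X-S^t|\le\frac{(b+1)m|X|}{2\delta k}\le\frac{|X|}{\delta\epsilon w}\le\delta|X|.$$
Summing over $\theta$ completes Step 1.

**Step 2:** $\sum_cv_c^t(Tp_{c,t})\ge(1-\delta)\sum_{i\in S^t}d_i^t$ for every $t$.

In a given contest, offer each cell $c$ exactly $\min(h,\lceil|S^t\cap c|/T\rceil)$ seats. This uses at most $L/T+w$ seats. Because $\delta k/m\ge\delta\epsilon wb\ge4Tw$ and $r\le m$, that number is at most $(k-r)/(Tm)-1$, and so is within the quota. Since the quota is at most $wh$, the offer extends to a feasible division, and extending it does not lower its value.

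If the bound $h$ does not reduce the offer to $c$, then the value of $c$ is at least $\sum_{i\in S^t\cap c}d_i^t$. If it does, then $Th\ge b-T\ge(1-\delta)|c|$ shows that the value is at least $(1-\delta)\sum_{i\in c}d_i^t$. The contest chooses a best division, so Step 2 follows.

**Step 3:** $\mathbb E_t\sum_i(d_i-d_i^t)\le4\delta|G|+C$.

Distinct cells of one team never share a contest. Cells $y$ and $y'$ of different teams share one with probability $\langle Me_y,Me_{y'}\rangle$, where $e_y$ and $e_{y'}$ are standard basis vectors. By (1), this is at most $1/m+1/w\le2\delta$. Together with (2), this gives Step 3.

Now define $v_c$ like $v_c^t$, but counting all approvals from outside $c$. Then $v_c\ge v_c^t$, and the piecewise linear extension of $v_c$ is concave. Since $p_c=\mathbb E_t[Tp_{c,t}]$, the three steps give
$$\mathrm{sc}(H(G,Z))\ge\sum_cv_c(p_c)\ge\mathbb E_t\sum_cv_c^t(Tp_{c,t})\ge(1-5\delta)\mathrm{opt}-4\delta|G|-C.$$
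Using $|G|\le\mathrm{opt}/\epsilon$ and $\delta\le\epsilon^2/20$, we obtain
$$\mathrm{sc}(H(G,Z))\ge(1-\epsilon/2)\mathrm{opt}-C.\tag{3}$$
If $|G|>s$, then $\mathrm{opt}\ge\epsilon|G|\ge2C/\epsilon$, and (H3) follows. ❑

### 4.5 Theorem 3.1, Case (b)

Case (a) with $\epsilon=1/20$ covers $n/20\le k\le19n/20$, and Section 3.1 covers $k\ge n-\sqrt n$. By Lemma 4.2, it remains to give hosts for the other two ranges. We make no attempt to optimize the constants.

#### 4.5.1 Small Committees

There are now too few seats for every group to hold contests. Instead, each half of the society spends half of the seats according to its own ballots, and places any unused seats in the other half.

**Proof of Theorem 3.1 for $k_0\le k\le n/20$.** Let $s=2\cdot10^6$, $\alpha_0=1/s$, $r=5s+1$, and $k_0=2r$. Let $\kappa=\lfloor k/1000\rfloor$, so that $k/\kappa\le2000$.

Divide the agents into fixed cells of size 5 or 6, and divide the cells as evenly as possible into two *sides*. Each side has at least $k$ cells. The first $rN$ cells are the ports. Give the sides integer budgets that sum to $k-r$ and differ by at most one. Each budget is at least $226\kappa$.

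We describe how one side spends its budget. It reads only its own ballots. For distinct cells $c'$ and $c$, with $c'$ on this side, the *weight* from $c'$ to $c$ is the number of approvals from $c'$ to $c$, which is at most 36. Let $W(c)$ be the total weight into $c$, and extend $W$ additively to sets of cells. Let $X$ be a set of $\kappa$ cells with $W(X)$ largest.

*Two scans.* Scan all cells in order, holding some and discarding the others. An arriving cell is labeled with the weight it receives from the cells already discarded, and is held. If $\kappa+1$ cells are then held, one with the smallest label is discarded. Let $Y_1$ be the set held at the end, which consists of $\kappa$ cells with the largest labels. Define $Y_2$ in the same way by scanning in reverse.

A cell's ballots are read only after it is discarded, so it cannot affect its own membership in $Y_1$ or $Y_2$. At most $\kappa$ cells are held when $c$ arrives, so the two labels of $c$ sum to at least $\max(W(c)-72\kappa,0)$. Hence
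$$W(Y_1)+W(Y_2)\ge\sum_{c\in X}\max(W(c)-72\kappa,0).$$

*Capped ranking.* Rank the cells by their *capped weight* $\min(W(c),72\kappa)$. Let $Y_3$ contain each cell that would be among the first $\kappa$ if its own ballots were made empty. Again no cell can affect its own membership. Emptying a cell's ballots can lower only the weights of other cells. So $Y_3$ contains the true first $\kappa$ cells, and
$$W(Y_3)\ge\sum_{c\in X}\min(W(c),72\kappa).$$

Suppose that $c\in Y_3$ is not among the true first $2\kappa$ cells. Then emptying its ballots lowers the capped weights of more than $\kappa$ of those cells. A cell whose capped weight can be lowered in this way has weight less than $72\kappa+36$, so fewer than $72\kappa+36$ cells can lower it. By double counting, there are at most $2(72\kappa+36)\le216\kappa$ such cells $c$.

Thus $Y=Y_1\cup Y_2\cup Y_3$ satisfies $|Y|\le220\kappa$ and $3W(Y)\ge W(X)$.

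*Bonuses.* Number the members of each cell from 0. A cell of this side is *live* if some member approves a cellmate, and its color is the least number of such a member. Apply Lemma 4.3 with $p=6$ to the cells of this side. The member named by a cell's guess, if there is one, is its *speaker*.

A cell earns a *bonus* if its speaker approves a cellmate and fewer than $6\kappa$ live cells precede it on its side. Only live cells earn bonuses, so there are at most $6\kappa$ bonuses. If the side has $\nu$ live cells, there are at least $\min(\nu/6,\kappa)-1$ bonuses.

*Spending.* The side gives one *ordinary* seat to each cell of $Y$, and one *bonus* seat to each cell that earned it. This costs at most $226\kappa$ seats. It spends the rest of its budget on ordinary seats, one each, for the first cells of the opposite side that are not in $Y$.

Both sides spend in this way, and each port in $Z$ receives one further ordinary seat. So a cell has at most three ordinary seats, and their number does not depend on its own ballots. They go to the members with the most approvals from outside the cell. A bonus seat goes to the first cellmate whom the speaker approves. If that agent already has a seat, it goes instead to the first unseated member other than the speaker. Such a member exists because the cell has at least five members.

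This defines $H$, and (H1) holds. For (H2), note that a cell's ballots do not affect who its speaker is. The speaker is elected exactly if she holds an ordinary seat. The outcome for any other member depends on the cell's ballots only through the speaker's ballot.

For (H3), write $\mathrm{sc}$ for $\mathrm{sc}(H(G,Z))$. For each side, every cell of $Y$ has an ordinary seat, and every bonus cell has an approved member elected. So
$$\mathrm{sc}\ge W(Y)/6\ge W(X)/18\qquad\text{and}\qquad\mathrm{sc}+1\ge\min(\nu/6,\kappa).$$
An optimal committee meets at most $k$ cells. From this side it receives at most $(k/\kappa)W(X)\le18(k/\kappa)\,\mathrm{sc}$ approvals that cross between cells. It receives at most $30\min(\nu,k)\le180(k/\kappa)(\mathrm{sc}+1)$ approvals inside cells of this side. Adding over both sides,
$$\mathrm{opt}\le396\cdot2000\,(\mathrm{sc}+1)\le10^6(\mathrm{sc}+1).$$
If $|G|>s$, then $\mathrm{opt}\ge\min(|G|,k)\ge s$, and so $\mathrm{sc}\ge\alpha_0\cdot\mathrm{opt}$. ❑

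#### 4.5.2 Large Committees

Here we elect everybody except one member from each of a collection of triples.

**Proof of Theorem 3.1 for $19n/20\le k\le n-\sqrt n$.** Let $s=8$ and $r=41$. Fix $n-k+r$ disjoint triples of agents, and take $rN$ of them as ports. This is possible for large $n$.

A triple is *live* if one of its members approves another. Its color is the position of the first member so approved. Apply Lemma 4.3 with $p=3$. From each triple that is not a port in $Z$, remove one agent: of the two members not named by the guess, the one with fewer approvals from outside the triple. All other agents are elected. Conditions (H1) and (H2) are immediate.

Let $\nu$ be the number of live triples and $\mathrm{sc}$ the score. Each correct guess elects an approved agent, so $\nu\le3\,\mathrm{sc}+2$. A removed agent has no more outside approvals than an elected member of her triple. So the removed agents receive at most $\mathrm{sc}+2\nu$ approvals in all, and $|G|\le8\,\mathrm{sc}+4$. If $|G|>8$, then $\mathrm{sc}\ge|G|/16\ge\mathrm{opt}/16$, which gives (H3). ❑

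### 4.6 Proofs for Section 3.2

For membership in PPAD, we give a direction to the parity argument of Alon et al., using the same profiles that they use.

**Proof of Theorem 3.4.** For hardness, apply Theorem 3.1(a) with $\epsilon=\min(1-\alpha,1/3)$ and $k=\lfloor n/2\rfloor$. Take $n$ to be the larger of $\ell^3$ and a suitable constant, and convert $f_I$ into a circuit.

For membership, first evaluate $f$ on the empty profile. If the result does not have size $k$, we have a solution. Otherwise some agent, say $n$, is not elected. For $x\in\{0,1\}^{n-1}$, let $G_x$ be the profile whose approvals are the $(j,n)$ with $x_j=1$. Let $F(x)=f(G_x)-\{n\}$. Call $x$ *sound* if

- $|f(G_x)|=k$,
- $n\in f(G_x)$ or $x=\mathbf 0$, and
- for every $j\in[n-1]$, $j\in F(x)$ if and only if $j\in F(x^{(j)})$.

Soundness can be tested in polynomial time, and an unsound string yields a solution. For sound $x$, the set $F(x)$ has $k$ elements if $x=\mathbf 0$ and $k-1$ elements otherwise.

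Form a digraph whose vertices are $(\mathbf 0,k)$ and all $(x,p)$ with $p\in[k-1]$. It has two kinds of arcs.

- Suppose that $x$ has even weight, $j$ is the $p$th element of $F(x)$, and $x$ and $x^{(j)}$ are both sound. Add $(x,p)\to(x^{(j)},p')$, where $j$ is the $p'$th element of $F(x^{(j)})$.
- If $x$ has odd weight, add $(x,p)\to(x^{(1)},p)$ for each $p\in[k-1]$.

Indegrees and outdegrees are at most one, and neighbors are polynomial-time computable. If $x$ and all its neighbors in the cube are sound, then each $(x,p)$ with $p\le k-1$ has one incoming and one outgoing arc.

We may assume that $\mathbf 0$ and its neighbors are sound, since otherwise we already have a solution. Then $(\mathbf 0,k)$ has an outgoing arc and no incoming arc. Encode this vertex by the all-zero string, and leave unused strings isolated. This is an End-of-Line instance. For any solution $(x,p)$, either $x$ or one of its neighbors is unsound. ❑

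**Proof of Theorem 3.5.** Suppose that PPAD is hard on average, with instances of width at most $\lambda^c$. Given $1^n$, generate an instance $I$ for $\lambda=\lfloor n^{1/(3c)}\rfloor$ and output a circuit for $f_I$. Suppose that polynomial-size circuits found manipulable profiles with inverse-polynomial probability for infinitely many $n$. Since $n$ is polynomial in $\lambda$, Theorem 3.1(3) would turn them into polynomial-size circuits that solve $I$ with inverse-polynomial probability for infinitely many $\lambda$. This is a contradiction.

Conversely, given a generator of rules, apply the membership reduction from the proof of Theorem 3.4 to its output. The generated circuit always computes an $\alpha$-optimal $k(n)$-rule. So every solution of the resulting End-of-Line instance yields a manipulation, and these instances are hard on average. ❑

## 5 Related Work

The closest work in spirit is [HHM12], which uses total search problems to separate finding a manipulation from knowing that one exists. There the election and the attacker's goal are given, and hardness holds on some inputs. Here the attacker may choose the entire election, and any manipulation counts as a success. Just as that paper characterizes its separations by the Borodin–Demers condition, Theorem 3.5 characterizes ours by the hardness of PPAD.

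Conitzer and Sandholm [CS06] gave early evidence that voting rules cannot usually be hard to manipulate. Building on [FKN08, IKM12], Mossel and Rácz [MR15] showed that if a rule on ranked ballots is far from every strategyproof rule, then a random local change to a random profile is a manipulation with inverse-polynomial probability. Our results leave that conclusion intact. They show that it does not extend to all impossibility theorems. In mechanism design, Nisan and Ronen [NR07] obtain a form of truthfulness by letting bounded agents submit their own improvement procedures. Conitzer and Sandholm [CS04] construct settings in which a designer benefits from manipulation being NP-hard. Neither work makes all manipulations hard to find.

Strategyproof peer selection, also called impartial selection, was introduced by Alon et al. [AFPT11] and by Holzman and Moulin [HM13]. Earlier ways around Theorem 2.1 change what the rule must deliver. Randomized rules approach the optimum in expectation as $k$ grows [AFPT11]. Deterministic rules have positive guarantees if they may leave seats empty [AFPT11, BFK17, CGS23].

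Our hosts borrow from this literature. Ignoring the ballots within a group is the partition mechanism of [AFPT11], and Cembrano, Griesbach, and Stahlberg [CGS23] use overlapping deterministic partitions. Scanning in two directions comes from [AFPT11, BFK17]. Ranking an agent with her own ballot erased goes back to Tamura and Ohseto [TO14]. Hat guessing was used to derandomize auctions by Aggarwal et al. [AFG⁺05] and by Ben-Zwi, Newman, and Wolfovitz [BNW15], and we claim no novelty for Lemmas 4.3 and 4.4. Lemma 3.2 is a hypercube relative of the PPAD-hardness of the mutilated chessboard problem, due to Hollender and Goldberg [HG18].

## 6 Conclusions

Hardness of search can take the place of strategyproofness in a setting where strategyproofness is provably unattainable. In peer elections, it raises the guarantee of deterministic rules from zero to a constant, and to nearly one when the committee is a fixed proportion of the society. It does so exactly if PPAD is hard on average.

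The proof also shows where hardness is needed. With $r=0$ and no ports, the construction of Section 4.4 is a strategyproof $k$-rule satisfying (3). So in that range the obstruction of Theorem 2.1 amounts to an additive constant. No strategyproof rule can remove that constant, and hardness does.

We leave open the committee sizes $2\le k<k_0$, and whether the ratio $1-\epsilon$ is attainable for large $k=o(n)$. It would also be valuable to learn which other impossibility theorems have violations that are hard to find.
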